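\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\EK}{\mathbb{EK}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\GV}{\mathrm{GV}}
\newcommand{\ha}{\widehat{a}}
\newenvironment{psmall}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\title{\bf The Full Group of Linear Symmetries\\ of A-type Little Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all linear transformations of the K\"ahler parameters that preserve, up to finitely many terms, the BPS free energy of the Little String Theories engineered by the Calabi-Yau threefolds $X_{N,M}$. In the unrefined limit, and to all genera, they are given by an explicit action of $(\Z_N\times\Z_M)\rtimes\Gamma^0_\pm(n)$, where $\Gamma^0_\pm(n)\subset GL(2,\Z)$ is a congruence subgroup of level $n=NM/\gcd(N,M)^2$. The six transformations of Filoche, Hohenegger and Kimura generate this group if $n\leq4$, and a subgroup of infinite index if $n\geq5$. We also classify the linear dualities among these theories: two web diagrams with gluing shifts $\delta$ and $\delta'$ are dual if and only if $NM=N'M'$ and $\gcd(N,M,\delta)=\gcd(N',M',\delta')$. The refined free energy has no further linear symmetries. Its invariance under the whole group is conditional on the usual independence of the preferred direction.
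\end{abstract}

\tableofcontents

\section{Introduction}
A duality that maps a quantum theory to itself imposes relations on its spectrum, and these are most useful when they tie perturbative states to non-perturbative ones. In theories engineered from string theory, such transformations are usually found one at a time, by manipulating a brane configuration or a geometry. This procedure does not tell us which group they generate, nor whether some have been missed. Here we answer both questions for the linear symmetries of Little String Theories (LSTs) of A-type.

These theories describe $N$ M5-branes on a circle with a transverse $\Z_M$ orbifold. Their BPS partition function $\cZ_{N,M}$ is the topological string partition function of a threefold $X_{N,M}$ with a doubly periodic web diagram and $NM+2$ K\"ahler parameters \cite{HKLV,HI,HIR1,KL}. Earlier work has produced two kinds of results about it:
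\begin{itemize}
\item[\emph{(i)}] {\bf Dualities}\\
Flop transitions were used in \cite{HIR2,BHIR3} to argue that $X_{N,M}$ and $X_{N',M'}$ are dual if $NM=N'M'$ and $\gcd(N,M)=\gcd(N',M')$. The partition functions were matched for $\gcd(N,M)=1$ in \cite{BHIR1}, and the Seiberg-Witten curves for general $(N,M)$ in \cite{HS}.
\item[\emph{(ii)}] {\bf Symmetries}\\
For $X_{1,1}$, an action of $GL(2,\Z)$ can be read off from a product formula \cite{DMVV,Bryan}. For $M=1$, Bastian and Hohenegger found a dihedral group of non-perturbative symmetries \cite{BH1}. They also argued that the gauge-neutral part of the free energy is covariant under a paramodular group \cite{BH2}. The work closest to ours is that of Filoche, Hohenegger and Kimura \cite{FHK}, who gave six transformations for general $M$ dividing $N$. The corresponding matrices were extrapolated from examples, and the group was described through the orders of products of pairs of involutions.
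\end{itemize}

We shall call an invertible linear map $g$ between the spaces of K\"ahler parameters of two such theories a \emph{duality} if their free energies, taken as formal Fourier series, satisfy
\begin{equation}
\cF'\circ g-\cF=\text{a finite sum of terms}\,.\label{Def}
\end{equation}
A \emph{symmetry} is a duality of a theory with itself. The finite sum has to be allowed because a flop reverses the class of the flopped curve. Transformations that hold only after resummation and analytic continuation, such as Weyl reflections of the gauge groups, fall outside this definition, as do the non-linear modular transformations.

To each web we attach a lattice $\Lambda\subset\Z^2$, and we encode its K\"ahler parameters in a function on $\Z^2$. For the unrefined free energy we then prove two statements:
\begin{itemize}
\item[\bf (A)] Every affine map $x\mapsto Px+x_0$ with $P\in GL(2,\Z)$, $x_0\in\Z^2$ and $P\Lambda'=\Lambda$ induces a duality between the theories attached to $\Lambda$ and $\Lambda'$.
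\item[\bf (B)] Every duality is of this form.
\end{itemize}
This gives all symmetries in closed form. For $NM/\gcd(N,M)^2\geq5$, those of \cite{BH1,FHK} form a subgroup of infinite index. It also shows that the conditions in \emph{(i)} are both sufficient and necessary, for any value of the greatest common divisor. Statement (A) rests on the flop identity of Konishi and Minabe \cite{KM}. We are not aware of an earlier result of type (B) for these theories.

Section~\ref{Sect:Setup} describes the moduli space and the partition function in terms of periodic triangulations. In Section~\ref{Sect:Sym} we derive (A), work out examples and compare with \cite{FHK}. Section~\ref{Sect:Complete} contains the proof of (B) and a discussion of the refined case, and Section~\ref{Sect:Concl} our conclusions. Two Appendices collect the properties of the topological vertex that we use and compute the one-instanton terms.

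\section{Little String Theories and Periodic Triangulations}\label{Sect:Setup}
\subsection{Web Diagrams and Height Functions}
We call $s=(u,v,w)$ a \emph{superbase} if $(u,v)$ is a basis of $\Z^2$ and $u+v+w=0$. The lattice lines parallel to $u$, $v$ and $w$ define a triangulation $T_s$ of the plane, which is dual to a hexagonal web. The web of $X_{N,M}$ corresponds to the directions $(1,0)$, $(0,1)$, $(1,-1)$, taken modulo
\begin{equation}
\Lambda=\Z\,(N,0)\oplus\Z\,(\delta,M)\,,\qquad\text{with quotient}\qquad A=\Z^2/\Lambda\,,\quad |A|=NM\,.
\end{equation}
Here $\delta=0$ for $X_{N,M}$ itself, while $\delta\neq0$ describes the shifted webs of \cite{BHIR3}. Every sublattice of finite index has this form.

A \emph{height function} is a function on $\Z^2$, considered modulo affine functions, of the form
\begin{equation}
H(x)=\tfrac12\,\Omega(x,x)+\phi(x)\,,\qquad \phi:A\to\R\,,\qquad\sum_{p\in A}\phi(p)=0\,,
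\end{equation}
with $\Omega$ a symmetric bilinear form. The pairs $H=(\Omega,\phi)$ form a vector space $V_\Lambda$ of dimension $NM+2$. Such functions are the standard tool for describing degenerating abelian varieties and their birational models \cite{Alexeev,Zhu}.

By a \emph{triangulation} $T$ we always mean a $\Lambda$-invariant triangulation of the plane with vertex set $\Z^2$. If an edge $e=\{a,b\}$ has opposite vertices $c,d$, then $c+d=ka+(2-k)b$ for some $k\in\Z$, and the dual curve has area
\begin{equation}
\beta_e(H)=H(c)+H(d)-k\,H(a)-(2-k)\,H(b)\,.\label{Area}
\end{equation}
These areas satisfy the consistency conditions of the web, whose vertices sit at the gradients of $H$ on the triangles. We regard curve classes as linear forms on $V_\Lambda$.

For $\delta=0$, the vertex $(i,j)$ in Figure~1 of \cite{FHK} is the triangle with corners $(i-1,j)$, $(i,j)$ and $(i-1,j+1)$. The basis of K\"ahler parameters used there becomes
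\begin{align}
&\begin{array}{l}\ha_i^{(j)}=H(i-1,j)-2H(i,j)+H(i+1,j)\,,\\[4pt]
\tau_j=H(0,j)-2H(0,j+1)+H(0,j+2)\,,\end{array}
&&\Omega=\begin{pmatrix}\rho/N&S/M\\S/M&\tau/M\end{pmatrix}.\label{Dict}
\end{align}
Conversely, take the indices periodically, with $\sum_{i=1}^N\ha_i^{(j)}=\rho$ and $\sum_{j=1}^M\tau_j=\tau$. Then for $i,j\geq0$, and up to an affine function,
\begin{equation}
H(i,j)=ij\,\frac SM+\sum_{k=1}^{j-1}(j-k)\,\tau_{k-1}+\sum_{k=1}^{i-1}(i-k)\,\ha_k^{(j)}-\frac iN\sum_{k=1}^{N-1}(N-k)\,\ha_k^{(j)}\,.\label{DictInv}
\end{equation}
The subspace $\phi=0$ is the locus $\ha_i^{(j)}=\rho/N$, $\tau_j=\tau/M$. As in \cite{FHK}, we denote it by $\K_3$.

\subsection{The Extended Moduli Space as a Cone of Convex Functions}\label{Sect:Cone}
Three families of classes will be important. For $p\in\Z^2$, a primitive vector $v$, a superbase $s=(u,v,w)$ and a unit parallelogram $\Pi$ with corners $p,p+u,p+v,p+u+v$, we define
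\begin{align}
\alpha_{p,v}&=H(p+v)+H(p-v)-2H(p)\,,\nonumber\\
\gamma_{p,s}&=H(p+u)+H(p+v)+H(p+w)-3H(p)\,,\\
\pm\beta_\Pi&=H(p)+H(p+u+v)-H(p+u)-H(p+v)\,.\nonumber
\end{align}
They depend on $p$ only modulo $\Lambda$. We call the restriction $\bar\beta$ of a class $\beta$ to $\K_3$ its \emph{degree}. For the three families it is
\begin{equation}
\bar\alpha_{p,v}=\Omega(v,v)\,,\qquad\bar\gamma_{p,s}=\tfrac12\big(\Omega(u,u)+\Omega(v,v)+\Omega(w,w)\big)\,,\qquad\pm\bar\beta_\Pi=\Omega(u,v)\,.\label{Degrees}
\end{equation}
If we write $\bar\beta=\mathrm{tr}(B\,\Omega)$ with $B$ symmetric, then $\det B$ equals $0$, $\frac34$ and $-\frac14$ respectively. In particular, two proportional classes $\gamma_{p,s}$ are equal, and none is proportional to a $\beta_\Pi$.

For $\Omega>0$, the lower convex hull of the graph of $H$ projects to a $\Lambda$-invariant decomposition of the plane into lattice polygons, the \emph{cells} of $H$. We shall use the following elementary fact:
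\begin{itemize}
\item[$(*)$] A convex lattice polygon without three collinear lattice points is a triangle of area $\frac12$, a unit parallelogram, or a \emph{$\mathbb P^2$-triangle} with corners $p+u$, $p+v$, $p+w$.
\end{itemize}
Indeed, two lattice points that agree modulo $2$ have a lattice midpoint. The polygon thus has at most four lattice points, and Pick's theorem leaves only these cases.

Let $\EK_\Lambda$ be the set of all $H$ with $\Omega>0$ for which every lattice point is a vertex of the cell decomposition. The \emph{K\"ahler cone} of a triangulation is $\K_T=\{H:\beta_e(H)>0\text{ for all }e\}$, and $T$ is \emph{regular} if $\K_T\neq\emptyset$. Every $T_s$ is regular, as one sees from $\phi=0$ and $\Omega(u,v)=\Omega(v,w)=\Omega(w,u)=-1$. On $\K_T$ the piecewise linear interpolation of $H$ is convex and bends along every edge, so $\K_T\subset\EK_\Lambda$.

By $(*)$, the cells of $H\in\EK_\Lambda$ are triangles of area $\frac12$ and unit parallelograms. However we add diagonals to the latter, the diagonals have zero area at $H$ and all other edges have positive area. For $H'$ near $H$ we can choose every diagonal to have non-negative area, and the interpolation of $H'$ is then convex. Hence $\EK_\Lambda$ is open and the K\"ahler cones are dense in it. Moreover, the cones near $H$ belong to triangulations that differ only by diagonals of cells of $H$, \emph{i.e.} by flops. Thus $\EK_\Lambda$ is the extended K\"ahler moduli space.

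We claim that $\EK_\Lambda$ is the interior of the closed convex cone
\begin{equation}
\cC_\Lambda=\{H\in V_\Lambda:\ \alpha_{p,v}(H)\geq0\text{ and }\gamma_{p,s}(H)\geq0\text{ for all }p,v,s\}\,.\label{Cone}
\end{equation}
The average of $\alpha_{p,v}$ over $p\in A$ is $\Omega(v,v)$, so $\Omega\geq0$ on $\cC_\Lambda$. Near a point with $\Omega>0$ only finitely many of the inequalities matter, because their degrees tend to infinity while the contribution of $\phi$ stays bounded. The interior of $\cC_\Lambda$ is therefore the set where $\Omega>0$ and all inequalities are strict, and it contains $\EK_\Lambda$. Now let $H$ in this interior be a limit of points of $\EK_\Lambda$. All lattice points then lie on the lower hull. The strict inequalities exclude $\mathbb P^2$-triangles and cells with three collinear lattice points, so $H\in\EK_\Lambda$ by $(*)$. Since the interior of $\cC_\Lambda$ is connected, the claim follows.

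\subsection{Partition Function and Free Energy}
Except in Section~\ref{Sect:Refined}, we set $\epsilon_1=-\epsilon_2=\epsilon$. We write $q=e^{2\pi i\epsilon}$ and $Q^\beta=e^{2\pi i\beta(H)}$. For a regular triangulation the topological vertex \cite{AKMV} gives the formal series
\begin{equation}
\cZ_T=\sum_{\{\lambda_e\}}\ \prod_e(-1)^{(r_e+1)|\lambda_e|}\,q^{r_e\kappa(\lambda_e)/2}\,Q^{|\lambda_e|\beta_e}\ \prod_\Delta C_\Delta\,.\label{Z}
\end{equation}
The products run over edges and triangles modulo $\Lambda$. Each edge is oriented and carries a partition $\lambda_e$, which enters one adjacent vertex factor $C_\Delta$ as $\lambda_e$ and the other as $\lambda_e^t$. The framing is $r_e=\pm(k-1)$, with $k$ as in (\ref{Area}) and the sign fixed by the orientations of the edge and of the plane. For the web of $X_{N,M}$, the series (\ref{Z}) is $\cZ_{N,M}$, including its perturbative part.

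The free energy is the plethystic logarithm, defined by
\begin{equation}
\cF_T=\sum_\beta f_\beta(q)\,Q^\beta\,,\qquad\cZ_T=\exp\sum_{k\geq1}\frac1k\sum_\beta f_\beta(q^k)\,Q^{k\beta}\,.
\end{equation}
All classes in $\cF_T$ are positive on $\K_T$. An isolated $(-1,-1)$-curve has coefficient $f_{\rm con}=-q/(1-q)^2$, and $\GV_\beta=\lim_{q\to1}f_\beta/f_{\rm con}$ is the genus zero Gopakumar-Vafa invariant.

\section{Non-perturbative Symmetries from Affine Maps}\label{Sect:Sym}
\subsection{Flop Transitions and the Free Energy}
We first determine how $\cF_T$ depends on $T$. For $H\in\EK_\Lambda$, we have $\beta_\Pi(H)=0$ if and only if $\Pi$ is a cell of $H$. To see the non-trivial direction, take $\Pi$ to be the unit square and subtract an affine function, so that $H$ vanishes at its corners. Up to symmetries of the square, any other lattice point is $(a,b)$ with $a\geq b\geq1$ and $a\geq2$, and
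\[
(1,1)=\tfrac1a\,(a,b)+\tfrac{a-b}a\,(0,1)+\tfrac{b-1}a\,(0,0)\,.
\]
Since $(1,1)$ is a vertex of the lower hull, $H(a,b)>0$. Hence $\Pi$ is a cell. In particular $\beta_\Pi$ has no zero on any $\K_T$, and we denote by $\beta_\Pi^T$ the choice of sign that is positive there.

Let $T$ and $T'$ be regular triangulations that refine the cells of one point $H\in\EK_\Lambda$. They differ by the diagonals of some cells $\Pi_1,\dots,\Pi_R$ modulo $\Lambda$. By the above, these are exactly the parallelograms with $\beta_\Pi^{T'}=-\beta_\Pi^T$, and for them $\beta^T_\Pi$ is the class of the diagonal in $T$.

The two triangles of a parallelogram are not translates of each other, and distinct cells share no triangle. The sum over the partition on each of these diagonals can thus be performed separately in (\ref{Z}). It gives a four-leg amplitude, to which the identity (\ref{Flop}) applies. That identity holds for arbitrary external partitions, so it does not matter that the periodicity may glue the four legs to each other. An edge with a flopped cell on both sides simply receives two shifts of its area and framing. All edges other than diagonals have positive area at $H$, so this computation is finite at each order. We obtain
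\begin{equation}
\cZ_T\Big/\prod_{a=1}^RZ_{\rm con}\big(Q^{\beta^T_{\Pi_a}}\big)=\cZ_{T'}\Big/\prod_{a=1}^RZ_{\rm con}\big(Q^{\beta^{T'}_{\Pi_a}}\big)\,,
\end{equation}
where $Z_{\rm con}(Q)=\prod_{k\geq1}(1-Qq^k)^k$ has plethystic logarithm $f_{\rm con}Q$.

Since $\EK_\Lambda$ is convex, any two regular triangulations are connected by finitely many such steps. We conclude that
\begin{equation}
\cF_T=\widehat\cF_\Lambda+f_{\rm con}\sum_{\Pi\bmod\Lambda}Q^{\beta_\Pi^T}\,,\qquad\text{with $\widehat\cF_\Lambda$ independent of $T$}\,,\label{Split}
\end{equation}
and that $\cF_T-\cF_{T'}$ is always a finite sum. The sum in (\ref{Split}) runs over all unit parallelograms. It is well defined, because the degree fixes $\Pi$ up to translation.

The classes in $\widehat\cF_\Lambda$ are positive on every K\"ahler cone, and hence non-negative on $\cC_\Lambda$. As $\cC_\Lambda$ contains $(\Omega,0)$ for all $\Omega\geq0$, they have $B\geq0$. Therefore
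\begin{equation}
\text{the classes in $\cF_T$ with $\det B<0$ are exactly the $\beta_\Pi^T$.}\label{Indef}
\end{equation}

\subsection{Action of Affine Transformations}
Let $\mathfrak s(x)=Px+x_0$ with $P\in GL(2,\Z)$, $x_0\in\Z^2$ and $P\Lambda'=\Lambda$. It induces the linear map
\begin{equation}
V_\Lambda\to V_{\Lambda'}\,,\qquad H\mapsto H\circ\mathfrak s\,,\qquad(\Omega,\phi)\mapsto(P^T\Omega P,\ \phi\circ\mathfrak s)\,.\label{Action}
\end{equation}
If $T$ is regular for $\Lambda$, then $\mathfrak s^{-1}T$ is regular for $\Lambda'$, and corresponding edges have equal areas. For $\det P=1$ the two sums (\ref{Z}) agree term by term. For $\det P=-1$ the cyclic order at each vertex and the sign of each framing are reversed. By (\ref{Mirror}) and $\kappa(\lambda^t)=-\kappa(\lambda)$, both changes are undone by transposing all partitions. The extra powers of $q$ in (\ref{Mirror}) cancel between the two ends of each edge.

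Thus $\cZ_{\mathfrak s^{-1}T}(H\circ\mathfrak s)=\cZ_T(H)$, and (\ref{Split}) gives the exact identity
\begin{equation}
\widehat\cF_{\Lambda'}(H\circ\mathfrak s)=\widehat\cF_\Lambda(H)\,.\label{Exact}
\end{equation}
The full free energies, taken in any two K\"ahler cones, differ only by $Q^{\beta_\Pi}\to Q^{-\beta_\Pi}$ for finitely many $\Pi$. This proves (A). For unshifted webs, the matrix of $\mathfrak s$ in the basis of \cite{FHK} is obtained by inserting $H\circ\mathfrak s$ into (\ref{Dict}) and using (\ref{DictInv}). Since second differences of $H$ are $\Lambda$-periodic, the values at $i,j\geq0$ suffice.

\subsection{The Examples $(4,2)$ and $(5,1)$}
For $\delta=0$ and $n=N/M\in\mathbb N$, the following maps preserve $\Lambda$:
\begin{align}
&\mathfrak c^{\rm hor}(i,j)=(i+1,j)\,,&&\mathfrak c^{\rm ver}(i,j)=(i,j+1)\,,&&\mathfrak r(i,j)=(-i,2-j)\,,\nonumber\\
&\mathfrak f(i,j)=(-i,j)\,,&&\mathfrak a(i,j)=(-i,i+j)\,,&&\mathfrak b(i,j)=(1-i-nj,j)\,.\label{Six}
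\end{align}
The first three fix $(\tau,S,\rho)$. The last three send it to $(\tau,-S,\rho)$, $(\tau,\tau-S,\rho+n(\tau-2S))$ and $(\tau+n(\rho-2S),\rho-S,\rho)$. This is the action of the six transformations of the same names in \cite[Section~3.4]{FHK}.
\begin{itemize}
\item {\bf The case $(4,2)$:}\\
The first five maps reproduce the matrices printed in \cite[Appendix~B]{FHK}. For instance, $\mathfrak a$ sends $\ha_1^{(1)}$ to $H(0,1)-2H(-1,2)+H(-2,3)$, which equals
\[
-\tfrac12\ha_1^{(1)}-\ha_2^{(1)}-\tfrac12\ha_3^{(1)}+\tfrac12\ha_1^{(2)}+\ha_2^{(2)}+\tfrac32\ha_3^{(2)}+\tau_1-S\,.
\]
The map $\mathfrak b$ reproduces the printed matrix except for two entries. We find
\[
\tau_1'=-\tfrac12\ha_1^{(1)}-\ha_2^{(1)}-\tfrac32\ha_3^{(1)}+\tfrac32\ha_1^{(2)}+\ha_2^{(2)}+\tfrac12\ha_3^{(2)}+\tau_1-2S+\rho\,,
\]
whereas the printed row ends in $-S+\rho/2$. The printed version does not preserve $\K_3$, which by Section~\ref{Sect:Omega} every symmetry does.

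\item {\bf The case $(5,1)$:}\\
The matrix $P=\begin{psmall}2&5\\-1&-2\end{psmall}$ preserves $\Lambda$. With indices modulo $5$, it acts as
\begin{align}
&\ha_i\mapsto\ha_{2i-1}+2\,\ha_{2i}+\ha_{2i+1}+\tau-4S\,,&&\rho\mapsto4\rho-20S+5\tau\,,\nonumber\\
&S\mapsto2\rho-9S+2\tau\,,&&\tau\mapsto5\rho-20S+4\tau\,.\label{Five}
\end{align}
This symmetry has order four. It multiplies $A=\Z_5$ by $2$, while the linear parts of the maps (\ref{Six}) act on $A$ as $\pm1$, so it is not generated by them. It relates the W-boson $\ha_1$ to a one-instanton state, and we compare the two invariants directly in Appendix~\ref{App:Inst}.
\end{itemize}

\subsection{Group Structure}\label{Sect:Group}
By the Smith normal form, $\Lambda$ is equivalent under $GL(2,\Z)$ to exactly one lattice $kn\Z\oplus k\Z$, namely the one with $k=\gcd(N,M,\delta)$ and $n=NM/k^2$. The affine maps that preserve $\Lambda$, modulo translations by $\Lambda$, therefore form the group
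\begin{equation}
\mathbb G_\Lambda\cong A\rtimes\Gamma^0_\pm(n)\,,\qquad\Gamma^0_\pm(n)=\left\{\begin{psmall}a&b\\c&d\end{psmall}\in GL(2,\Z):\ b\equiv0\bmod n\right\}\,,\label{Group}
\end{equation}
with $A\cong\Z_N\times\Z_M$ for $\delta=0$. An element acts trivially on $V_\Lambda$ if and only if $P=\pm1$ and it fixes every point of $A$. The action is thus faithful unless $2\Z^2\subset\Lambda$, in which case its kernel is generated by $x\mapsto-x$.

For $N=nM$, the maps (\ref{Six}) generate $A\rtimes\Gamma'$, where
\begin{equation}
\Gamma'=\left\langle-1,\ \begin{psmall}-1&0\\0&1\end{psmall},\ \begin{psmall}1&0\\1&1\end{psmall},\ \begin{psmall}1&n\\0&1\end{psmall}\right\rangle.
\end{equation}
This subgroup contains all maps $x\mapsto\pm x+x_0$, so it depends only on the action of $\mathfrak f,\mathfrak a,\mathfrak b$ on $(\tau,S,\rho)$. There are two cases:
\begin{itemize}
\item {\bf For $n\leq4$ we have $\Gamma'=\Gamma^0_\pm(n)$.}\\
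This is the classical Euclidean argument. The case $n=1$ is standard, so let $n\geq2$, which implies $d\neq0$. Left multiplication allows the moves $d\to d\pm b$ and $b\to b\pm nd$. Choose an element of a coset with minimal $|b|+|d|$. If $b\neq0$, then $4|d|\leq2|b|\leq n|d|$. As $b$ and $d$ are coprime, this forces $n=4$ and $|b|=2$, contradicting $n\,|\,b$. Hence $b=0$, and the element lies in $\Gamma'$.
\item {\bf For $n\geq5$ the index of $\Gamma'$ in $\Gamma^0_\pm(n)$ is infinite.}\\
The region $\tau,\rho>0$, $\tau\rho>nS^2$ modulo scaling is the hyperbolic plane. On it, $\mathfrak f,\mathfrak a,\mathfrak b$ are the reflections in the lines $S=0$, $2S=\tau$ and $2S=\rho$. The half-planes $S<0$, $2S>\tau$ and $2S>\rho$ are pairwise disjoint, so the complement of their union is a fundamental domain for $\Gamma'$. It borders an arc of the circle at infinity around $\tau=\rho=\sqrt n\,S$, and thus has infinite area. On the other hand, $\Gamma^0_\pm(n)$ has finite index in $GL(2,\Z)$ and hence a fundamental domain of finite area.
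\end{itemize}

Finally, the linear part of $\mathfrak a\circ\mathfrak b$ is not $\pm1$, and it has determinant $1$ and trace $2-n$. Hence $\mathfrak a\circ\mathfrak b$ has finite order if and only if $N/M\leq3$. This remains true if $\mathfrak a$ or $\mathfrak b$ is composed with $x\mapsto\pm x+x_0$. It corrects the entries $m_{\mathfrak{ab}}=\infty$ given in \cite[Section~3.3]{FHK} for cases such as $(6,2)$, $(6,3)$ and $(8,4)$.

\section{Completeness of the Symmetry Group}\label{Sect:Complete}
We now prove (B). Let $g:V_\Lambda\to V_{\Lambda'}$ be a duality. By (\ref{Split}), the condition (\ref{Def}) does not depend on the K\"ahler cones in which the free energies are taken. We show first that $g$ maps $\cC_\Lambda$ onto $\cC_{\Lambda'}$. The shape of this cone then fixes the action on $\Omega$, and a few explicit invariants fix the action on $\phi$.

\subsection{Recovering the Moduli Space from the BPS Spectrum}
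We follow the idea of \cite{GHMMR} that the extended K\"ahler cone can be read off from infinite towers of BPS states. Let $\Sigma$ be the set of classes with $f_\beta\neq0$, and define
\begin{equation}
K=\{H\in V_\Lambda:\ \beta(H)\geq0\text{ for all but finitely many }\beta\in\Sigma\}\,.
\end{equation}
This convex cone is independent of $T$, and $g$ maps it onto its counterpart for $\Lambda'$. We claim that its closure is $\cC_\Lambda$. Since $K$ contains every K\"ahler cone, its closure contains $\cC_\Lambda$. It remains to show that the interior of $K$ lies in $\cC_\Lambda$.

By (\ref{Tower}), for all $p$ and $v$ the set $\Sigma$ contains $\beta_e+k\alpha_{p,v}$ for a fixed class $\beta_e$ and all large $k$. Hence $\alpha_{p,v}\geq0$ on $K$. On the interior of $K$ we therefore have $\alpha_{p,v}>0$ and $\Omega>0$.

Suppose that this interior contains a point $H_1\notin\cC_\Lambda$, and join it by a segment to a point $H_0$ of some K\"ahler cone. Two non-proportional classes among the $\beta_\Pi$ and $\gamma_{p,s}$ vanish together on a subspace of codimension two. There are countably many such subspaces, so after a small change of $H_1$ the segment avoids all of them. Let $H_*$ be the point where it leaves $\cC_\Lambda$.

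At $H_*$ all lattice points lie on the lower hull, but not all are vertices. Since all $\alpha_{p,v}$ are positive, $(*)$ shows that some cell is a $\mathbb P^2$-triangle. Let $\gamma$ be its class, so that $\gamma(H_*)=0$. By our choice of segment and the remark after (\ref{Degrees}), no cell is a parallelogram, and all $\mathbb P^2$-cells have the same class $\gamma$. Let $R\geq1$ be their number modulo $\Lambda$.

Join the centre of each $\mathbb P^2$-cell to its corners. This gives a triangulation $T$ whose new edges have class $\gamma$, and whose other edges have positive area at $H_*$. It is regular, because the points of the segment just before $H_*$ lie in $\K_T$. The terms of $\cZ_T$ with $\beta(H_*)=0$ have non-empty partitions only on the new edges. They sum to the $R$-th power of the partition function of local $\mathbb P^2$, with parameter $Q^\gamma$.

The free energy of local $\mathbb P^2$ has infinitely many terms (see Appendix~\ref{App:Vertex}), so $k\gamma\in\Sigma$ for infinitely many $k>0$. But $\gamma(H_0)>0$ and $\gamma(H_*)=0$ imply $\gamma(H_1)<0$, which contradicts $H_1\in K$. This proves the claim, and with it
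\begin{equation}
g(\cC_\Lambda)=\cC_{\Lambda'}\,.\label{ConeInv}
\end{equation}

\subsection{Action on $(\tau,S,\rho)$}\label{Sect:Omega}
The extreme rays of $\cC_\Lambda$ fall into three types:
\begin{itemize}
\item {\bf $\Omega$ is positive definite.}\\
Here $\cC_\Lambda$ is locally cut out by finitely many of the inequalities (\ref{Cone}). An extreme ray is determined by those that it saturates, so there are at most countably many.
\item {\bf $\Omega(v,v)=0$ for a primitive $v\in\Z^2$.}\\
The $\alpha_{p,v}$ are non-negative and have zero average, so they all vanish. Then $\phi(p+kv)$ is affine and bounded in $k$, hence constant. It follows that $H$ is a function on $\Z^2/\Z v\cong\Z$ with periodic second differences. It lies in $\cC_\Lambda$ exactly if these finitely many differences are non-negative. Each $v$ thus contributes a polyhedral face, with finitely many extreme rays.
\item {\bf $\Omega=\ell\otimes\ell$ for a linear form $\ell$ of irrational slope.}\\
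The Euclidean algorithm gives a sequence of bases $(u,v)$ of $\Z^2$ with $\ell(u),\ell(v)\to0$. We pass to a subsequence that is constant modulo $\Lambda$. In the limit, $\alpha_{p,u}\geq0$ becomes $\phi(p+u)+\phi(p-u)\geq2\phi(p)$ for all $p$. As in the previous case, $\phi$ is then invariant under $u$, and likewise under $v$. Hence $\phi=0$. The same holds if $\Omega=0$. Since forms of rank one are extreme among semi-definite forms, every $(\ell\otimes\ell,0)$ of this type spans an extreme ray.
\end{itemize}
So there are uncountably many extreme rays, and all but countably many of them lie in $\K_3$. Any three rays of the last type span $\K_3$. By (\ref{ConeInv}), $g$ therefore maps $\K_3\subset V_\Lambda$ onto $\K_3\subset V_{\Lambda'}$, and it preserves the cone $\Omega\geq0$. The linear automorphisms of this light cone are the maps $\Omega\mapsto P^T\Omega P$, so
\begin{equation}
g(\Omega,0)=(P^T\Omega P,0)\qquad\text{for some }P\in GL(2,\R)\,.
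\end{equation}

To see that $P$ is integral, we use (\ref{Indef}). For all but finitely many bases $(u,v)$, it gives a basis $(u',v')$ with $\Omega(Pu,Pv)=\pm\Omega(u',v')$ for all $\Omega$. After relabelling and changing signs, this means $Pu=c_uu'$ and $Pv=c_vv'$, with $c_u,c_v>0$ and $c_uc_v=1$. Since $u'$ is primitive, $c_u$ depends only on $u$. Choose a superbase in which none of the three pairs is exceptional. Then $c_uc_v=c_vc_w=c_wc_u=1$, so $c_u=c_v=1$ and $P\in GL(2,\Z)$.

We compose $g$ with the duality $H\mapsto H\circ P^{-1}$ provided by (A), which replaces $\Lambda'$ by $P\Lambda'$. From now on we may thus assume $P=1$, so that $g$ preserves the degree of every class.

\subsection{Action on the Remaining K\"ahler Parameters}
The finite sum in (\ref{Def}) affects only finitely many degrees. For all but finitely many primitive $v$, formula (\ref{Deg2}) therefore gives an equality of sets with multiplicities,
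\begin{equation}
\{\alpha_{p,v}\circ g:\ p\in A'\}=\{\alpha_{p,v}:\ p\in A\}\,,\qquad A'=\Z^2/\Lambda'\,.\label{Multi}
\end{equation}
Summing both sides shows that $g$ does not change $\Omega$. Hence $g(\Omega,\phi)=(\Omega,g_0\phi)$ for an invertible map $g_0$. Writing
\[
D_v\phi(p)=\phi(p+v)+\phi(p-v)-2\phi(p)\,,
\]
equation (\ref{Multi}) says that the values of $D_v(g_0\phi)$ are a fixed permutation of those of $D_v\phi$. This statement depends only on $v$ modulo $|A|\,\Z^2$. If $(u,v)$ is a basis, then $v+k|A|u$ is primitive for all $k$, so the statement holds for \emph{every} primitive $v$. We use it in three steps.

\begin{itemize}
\item {\bf The lattices agree.}\\
On functions of zero mean, the kernel of $D_v$ has dimension $|A|/\mathrm{ord}_A(v)-1$, where $\mathrm{ord}_A(v)$ is the order of $v$ in $A$. The map $g_0$ identifies the kernels for $A$ and $A'$, and $|A|=|A'|$. So every primitive $v$ has the same order in $A$ and $A'$, which means $\Lambda=\Lambda'$.

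\item {\bf Quadratic invariants.}\\
The non-trivial characters $\chi$ of $A$ form a basis of the complex functions of zero mean, and $D_v\chi=-|1-\chi(v)|^2\chi$. The map $g_0$ preserves the quadratic forms $\sum_p(D_v\phi(p))^2=\langle\phi,D_v^2\phi\rangle$. It thus commutes with all operators $L^{-1}D_v^2$, where $L=D_{(1,0)}^2+D_{(0,1)}^2$ is positive definite.

Suppose that $\chi$ and $\chi'$ lie in the same joint eigenspace. Then $|1-\chi(v)|=c\,|1-\chi'(v)|$ for some $c>0$ and all primitive $v$. By the Smith normal form, there is a basis $(u,v)$ with $\chi(v)=1$, and hence $\chi'(v)=1$. Dividing the relation for $2u+v$ by the one for $u+v$ gives $|1+\chi(u)|=|1+\chi'(u)|$, so $\chi'=\chi^{\pm1}$.

Thus $g_0$ preserves the span of $\chi$ and $\chi^{-1}$. As $L$ is a scalar there, $g_0$ acts on it as a real orthogonal map:
\begin{equation}
g_0\chi=c_\chi\,\theta(\chi)\,,\qquad\theta(\chi)\in\{\chi,\chi^{-1}\}\,,\qquad|c_\chi|=1\,,\label{Block}
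\end{equation}
with $\theta(\chi^{-1})=\theta(\chi)^{-1}$ and $c_{\chi^{-1}}=c_\chi^{-1}$. We also set $\theta(1)=1$ and $c_1=1$.

\item {\bf Cubic invariants.}\\
As in the triple correlation method of phase retrieval, third moments fix the phases. Let $\chi_1,\chi_2,\chi_3$ be non-trivial, with $\chi_1\chi_2\chi_3=1$. We claim that
\begin{equation}
\theta(\chi_1)\theta(\chi_2)\theta(\chi_3)=1\qquad\text{and}\qquad c_{\chi_1}c_{\chi_2}c_{\chi_3}=1\,.\label{Triple}
\end{equation}
The map $g_0$ preserves $\sum_p(D_v\phi(p))^3$. On three characters, the associated trilinear form equals $-|A|\prod_i|1-\chi_i(v)|^2$ if their product is trivial, and zero otherwise. This gives (\ref{Triple}) whenever $\prod_i(1-\chi_i(v))\neq0$ for some primitive $v$.

If there is no such $v$, then $\prod_i(1-\chi_i)$ vanishes on all of $\Z^2$. Expanding the product gives $\sum_i\chi_i=\sum_i\chi_i^{-1}$, so the triple is closed under inversion. No two of its members are inverse to each other, since the third would then be trivial. Hence the $\chi_i$ are the three characters of $\Z^2$ of order two. For these, $\theta(\chi_i)=\chi_i$, and only the product of the signs $c_{\chi_i}$ remains to be fixed.

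For this purpose we use (\ref{Deg3}), for any superbase $s$ whose degree is not exceptional. It shows that $g_0$ preserves
\[
J(\phi)=3\sum_{p\in A}\big(\gamma_{p,s}(\phi)^3+\gamma_{p,-s}(\phi)^3\big)+\sum_{\Delta\bmod\Lambda}\nu_\Delta(\phi)^3\,,
\]
where the classes are evaluated at $\Omega=0$. The span of $\chi_1,\chi_2,\chi_3$ consists of the $2\Z^2$-periodic functions of zero mean. On it, $\gamma_{p,\pm s}(\phi)=-4\phi(p)$, and $\nu_\Delta(\phi)=4\phi(a+b+c)$ for $\Delta=\{a,b,c\}$. There are two triangles per lattice point, so
\[
J(\phi)=(-6+2)\cdot64\sum_{p\in A}\phi(p)^3\,.
\]
The prefactor is non-zero, and invariance of $J$ gives $c_{\chi_1}c_{\chi_2}c_{\chi_3}=1$.
\end{itemize}

By (\ref{Block}) and (\ref{Triple}), both $\theta$ and $\chi\mapsto c_\chi$ are homomorphisms on the character group of $A$. Hence $c_\chi=\chi(x_0)$ for some $x_0\in A$. The character group is the union of the two subgroups $\{\theta(\chi)=\chi\}$ and $\{\theta(\chi)=\chi^{-1}\}$, so it equals one of them. Therefore $(g_0\phi)(x)=\phi(\pm x+x_0)$, and $g$ is of the form (\ref{Action}). This completes the proof of (B).

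Together with Section~\ref{Sect:Group}, we find that the symmetries are exactly the transformations induced by (\ref{Group}). Furthermore, the webs $(N,M,\delta)$ and $(N',M',\delta')$ are dual if and only if
\begin{equation}
NM=N'M'\qquad\text{and}\qquad\gcd(N,M,\delta)=\gcd(N',M',\delta')\,.\label{Classification}
\end{equation}

\subsection{The Refined Free Energy}\label{Sect:Refined}
For general $\epsilon_{1,2}$, the two statements have a different status.

Statement (B) holds without further assumptions, because a duality of the refined free energies is in particular a duality at $\epsilon_1=-\epsilon_2$. In fact, all the non-vanishing statements and explicit coefficients that we used concern genus zero invariants. The same proof thus applies to the prepotential, and hence to the Nekrasov-Shatashvili limit. For example, the exchange $\tau\leftrightarrow\rho$ was observed in this limit for the gauge-neutral states of $X_{N,1}$ \cite{BH2}. For $N>1$ it is not integral on $\Omega$, so it cannot extend to a symmetry of the whole spectrum.

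Statement (A) is conditional. Any two triangulations $T_s$ are connected by moves of the form $(u,v,w)\to(u,-v,v-u)$, each of which flops all edges parallel to $w$. If the curves dual to the $u$-edges define the preferred direction of the refined vertex \cite{IKV}, the refined flop identity \cite{Taki,AK} can replace (\ref{Flop}) in such a move. To compose moves, and to apply affine maps, one needs the amplitude of a periodic hexagonal web to be independent of the auxiliary choices in that formalism, notably of the preferred direction. This is the working assumption of \cite{BHIR2,BH1,FHK}. We have not proved it.

\section{Conclusions and Outlook}\label{Sect:Concl}
We have determined all linear symmetries and dualities, in the sense of (\ref{Def}), of the unrefined free energy of A-type LSTs. Once the K\"ahler parameters are written as a height function on $\Z^2$, they are the integral affine changes of coordinates that respect the periodicity lattices. The symmetry group is (\ref{Group}), and the duality classes are given by (\ref{Classification}). After removing the explicit sum over parallelograms in (\ref{Split}), the free energy is exactly invariant. The transformations of \cite{FHK} are complete for $n\leq4$. From $n=5$ onwards they miss infinitely many cosets, one of which is represented by (\ref{Five}).

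The main open point is the assumption of Section~\ref{Sect:Refined}, whose proof would make the refined result unconditional. It would also be interesting to combine $\mathbb G_\Lambda$ with modular transformations away from $\K_3$, and to realise elements such as (\ref{Five}) in the affine quiver algebra studied in \cite{FHK}.

\appendix
\section{Properties of the Topological Vertex}\label{App:Vertex}
We use the conventions of \cite{KM}. With $\kappa(\lambda)=|\lambda|+\sum_j\lambda_j(\lambda_j-2j)$ and $q^{\lambda+\varrho}=(q^{\lambda_j-j+1/2})_{j\geq1}$, the vertex is
\begin{equation}
C_{\lambda_1\lambda_2\lambda_3}=q^{\kappa(\lambda_3)/2}\,s_{\lambda_2}(q^\varrho)\sum_\mu s_{\lambda_1/\mu}(q^{\lambda_2^t+\varrho})\,s_{\lambda_3^t/\mu}(q^{\lambda_2+\varrho})\,.
\end{equation}
It is cyclically symmetric \cite{AKMV}. From $s_\lambda(q^\varrho)=q^{\kappa(\lambda)/2}s_{\lambda^t}(q^\varrho)$ we also get
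\begin{equation}
C_{\lambda_1\lambda_2\lambda_3}=q^{(\kappa(\lambda_1)+\kappa(\lambda_2)+\kappa(\lambda_3))/2}\,C_{\lambda_3^t\lambda_2^t\lambda_1^t}\,.\label{Mirror}
\end{equation}

For four arbitrary partitions, the two triangulations of a parallelogram give the normalised amplitudes
\[
Y(Q)=\frac{\sum_\mu(-Q)^{|\mu|}C_{\lambda_1\lambda_2\mu^t}C_{\lambda_3\lambda_4\mu}}{Z_{\rm con}(Q)}\,,\qquad
Y^+(Q)=\frac{\sum_\mu(-Q)^{|\mu|}C_{\lambda_1\mu^t\lambda_4}C_{\lambda_3\mu\lambda_2}}{Z_{\rm con}(Q)}\,.
\]
By \cite[Corollary~2.4 and Theorem~2.7]{KM}, which extend a result of \cite{IK}, both are polynomials in $Q$, and
\begin{equation}
Y^+(Q^{-1})=(-Q)^{-\sum_i|\lambda_i|}\,q^{(\kappa(\lambda_1)-\kappa(\lambda_2)+\kappa(\lambda_3)-\kappa(\lambda_4))/2}\,Y(Q)\,.\label{Flop}
\end{equation}
Under the flop, the area of each side increases by that of the old diagonal, and the four framings change by $-1,+1,-1,+1$ \cite[Section~4]{KM}. In (\ref{Z}), these changes cancel the prefactor in (\ref{Flop}).

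We also use that the free energy of local $\mathbb P^2$ has infinitely many terms. Its invariant of maximal genus in degree $d$ is $\pm(d+1)(d+2)/2$ \cite{KKV}. The same holds at genus zero, where the invariants $3,-6,27,\dots$ grow exponentially in absolute value \cite{KZ}.

\section{One-instanton Contributions}\label{App:Inst}
Consider $T_s$ for a superbase $s=(u,v,w)$ and any $\Lambda$. A class made of $d_u,d_v,d_w$ edges parallel to $u,v,w$ has degree
\[
\bar\beta=-d_u\,\Omega(v,w)-d_v\,\Omega(w,u)-d_w\,\Omega(u,v)\,,
\]
so the degree determines $(d_u,d_v,d_w)$. We compute the terms with $d_v=1$.

Cutting the curves dual to the $v$-edges decomposes the web into closed staircases. Their amplitude is the building block of \cite{BHIR1}, recalled in \cite[eq.~(2.9)]{FHK}. Divided by its value for empty legs, it is the product of the one-leg vertices and of a factor $J_{\mu\nu}(Q^C)^{\pm1}$ for every path $C$ along the staircase. Paths may wind around the staircase, and $Q^C$ is the product of the parameters of their edges. The partitions $\mu,\nu$ are, up to transposition, those on the legs at the two ends of $C$. The exponent is $+1$ if the length $|C|$ is odd and $-1$ if it is even. We only need
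\[
J_{\emptyset\emptyset}=1\,,\qquad J_{\square\emptyset}(x)=J_{\emptyset\square}(x)=1-x\,,\qquad J_{\square\square}(x)=(1-qx)(1-x/q)\,.
\]
The part of $\cF_{T_s}$ with $d_v=1$ is the ratio of the parts of $\cZ_{T_s}$ with $d_v=1$ and $d_v=0$. Placing a single box on one $v$-edge and letting $q\to1$, we obtain
\begin{equation}
\sum_{\beta:\,d_v=1}\GV_\beta\,Q^\beta=\sum_{e\parallel v}Q^{\beta_e}\ \prod_{|C|\text{ odd}}(1-Q^C)\prod_{|C|\text{ even}}\frac1{1-Q^C}\,.\label{OneInst}
\end{equation}
Here $C$ starts at either end of the curve dual to $e$ and runs in either direction, so there are four paths of each length. Every monomial in (\ref{OneInst}) has the sign $(-1)^{d_u+d_w}$. No cancellations can therefore occur, whichever classes are identified by $\Lambda$.

Let $e=\{p,p+v\}$, for which $\beta_e=H(p-u)+H(p-w)-H(p)-H(p+v)$. We read off three consequences.
\begin{itemize}
\item {\bf Towers.} Two of the paths of length two have class $\alpha_{p,v}$, and the other two have class $\alpha_{p+v,v}$. Hence
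\begin{equation}
\GV_{\beta_e+k\alpha_{p,v}}\neq0\qquad\text{for all }k\geq0\,.\label{Tower}
\end{equation}
\item {\bf Degree $(0,1,1)$.} Adding one of the two adjacent $w$-edges to $e$ gives $\alpha_{p,u}$ or $\alpha_{p+v,u}$. Any primitive vector can play the role of $u$, so for every such vector
\begin{equation}
\sum_{\bar\beta=\Omega(u,u)}\GV_\beta\,Q^\beta=-2\sum_{p\in A}Q^{\alpha_{p,u}}\,.\label{Deg2}
\end{equation}
\item {\bf Degree $(1,1,1)$.} The paths of length two give $\gamma_{p,-s}$ and $\gamma_{p+v,s}$, twice each. A $u$-edge and a $w$-edge attached at opposite ends give $\gamma_{p,s}$ and $\gamma_{p+v,-s}$, once each. Attached at the same end, they give the sum $\nu_\Delta$ of the three sides of a triangle $\Delta=\{a,b,c\}$, namely
\[
\nu_\Delta=H(b+c-a)+H(c+a-b)+H(a+b-c)-H(a)-H(b)-H(c)\,.
\]
Summing over $e$, we find
\begin{equation}
\sum_{\bar\beta=\bar\gamma_{0,s}}\GV_\beta\,Q^\beta=3\sum_{p\in A}\big(Q^{\gamma_{p,s}}+Q^{\gamma_{p,-s}}\big)+\sum_{\Delta\bmod\Lambda}Q^{\nu_\Delta}\,.\label{Deg3}
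\end{equation}
\end{itemize}
The classes in (\ref{Deg2}) and (\ref{Deg3}) have $\det B\geq0$. By (\ref{Split}), both formulae thus hold in every K\"ahler cone, while (\ref{Tower}) holds in every K\"ahler cone for large $k$.

\begin{thebibliography}{99}
\bibitem{HKLV} B.~Haghighat, C.~Koz\c caz, G.~Lockhart and C.~Vafa, \emph{On orbifolds of M-strings}, arXiv:1310.1185.
\bibitem{HI} S.~Hohenegger and A.~Iqbal, \emph{M-strings, Elliptic Genera and $\mathcal N=4$ String Amplitudes}, arXiv:1310.1325.
\bibitem{HIR1} S.~Hohenegger, A.~Iqbal and S.-J.~Rey, \emph{Instanton-Monopole Correspondence from M-Branes on $S^1$ and Little String Theory}, arXiv:1511.02787.
\bibitem{KL} A.~Kanazawa and S.-C.~Lau, \emph{Local Calabi-Yau manifolds of type $\widetilde A$ via SYZ mirror symmetry}, arXiv:1605.00342.
\bibitem{HIR2} S.~Hohenegger, A.~Iqbal and S.-J.~Rey, \emph{Dual Little Strings from F-Theory and Flop Transitions}, arXiv:1610.07916.
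\bibitem{BHIR3} B.~Bastian, S.~Hohenegger, A.~Iqbal and S.-J.~Rey, \emph{Beyond Triality: Dual Quiver Gauge Theories and Little String Theories}, arXiv:1807.00186.
\bibitem{BHIR1} B.~Bastian, S.~Hohenegger, A.~Iqbal and S.-J.~Rey, \emph{Dual Little Strings and their Partition Functions}, arXiv:1710.02455.
\bibitem{HS} B.~Haghighat and R.~Sun, \emph{M5 branes and Theta Functions}, arXiv:1811.04938.
\bibitem{DMVV} R.~Dijkgraaf, G.~Moore, E.~Verlinde and H.~Verlinde, \emph{Elliptic Genera of Symmetric Products and Second Quantized Strings}, hep-th/9608096.
\bibitem{Bryan} J.~Bryan, \emph{The Donaldson-Thomas partition function of the banana manifold}, arXiv:1902.08695.
\bibitem{BH1} B.~Bastian and S.~Hohenegger, \emph{Dihedral Symmetries of Gauge Theories from Dual Calabi-Yau Threefolds}, arXiv:1811.03387.
\bibitem{BH2} B.~Bastian and S.~Hohenegger, \emph{Symmetries in A-Type Little String Theories, Part I}, arXiv:1911.07276.
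\bibitem{FHK} B.~Filoche, S.~Hohenegger and T.~Kimura, \emph{Non-perturbative Symmetries of Little Strings and Affine Quiver Algebras}, arXiv:2311.03858.
\bibitem{KM} Y.~Konishi and S.~Minabe, \emph{Flop invariance of the topological vertex}, math/0601352.
\bibitem{Alexeev} V.~Alexeev, \emph{Complete moduli in the presence of semiabelian group action}, math/9905103.
\bibitem{Zhu} Y.~Zhu, \emph{Compactification of the moduli of polarized abelian varieties and mirror symmetry}, arXiv:1408.2676.
\bibitem{AKMV} M.~Aganagic, A.~Klemm, M.~Mari\~no and C.~Vafa, \emph{The Topological Vertex}, hep-th/0305132.
\bibitem{GHMMR} N.~Gendler, B.~Heidenreich, L.~McAllister, J.~Moritz and T.~Rudelius, \emph{Moduli Space Reconstruction and Weak Gravity}, arXiv:2212.10573.
\bibitem{IKV} A.~Iqbal, C.~Koz\c caz and C.~Vafa, \emph{The Refined Topological Vertex}, hep-th/0701156.
\bibitem{Taki} M.~Taki, \emph{Flop Invariance of Refined Topological Vertex and Link Homologies}, arXiv:0805.0336.
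\bibitem{AK} H.~Awata and H.~Kanno, \emph{Refined BPS state counting from Nekrasov's formula and Macdonald functions}, arXiv:0805.0191.
\bibitem{BHIR2} B.~Bastian, S.~Hohenegger, A.~Iqbal and S.-J.~Rey, \emph{Triality in Little String Theories}, arXiv:1711.07921.
\bibitem{IK} A.~Iqbal and A.-K.~Kashani-Poor, \emph{The Vertex on a Strip}, hep-th/0410174.
\bibitem{KKV} S.~Katz, A.~Klemm and C.~Vafa, \emph{M-Theory, Topological Strings and Spinning Black Holes}, hep-th/9910181.
\bibitem{KZ} A.~Klemm and E.~Zaslow, \emph{Local Mirror Symmetry at Higher Genus}, hep-th/9906046.
\end{thebibliography}

\end{document}
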